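\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}

\newcommand{\eps}{\varepsilon}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Pcal}{\mathcal{P}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{A Counting Proof of the Space Lower Bound for\\
2-Dimensional Approximate Range Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\small
We consider storing $n$ points of an $n\times n$ grid so that the number of
points in any axis-parallel rectangle can be recovered with additive error
$\eps n$. Wei and Yi showed that this takes
$\Theta(\frac1\eps(\log^2\frac1\eps+\log n))$ bits when
$\frac{\log n}{n}\le\eps<\frac12$. Their lower bound rests on a family of
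$2^{\Omega(n\log n)}$ point sets whose pairwise unions have combinatorial
discrepancy $\Omega(\log n)$, which they analyze with a Riesz product.

We give a short combinatorial proof of the lower bound and of the existence of
such a family. To every vector of $\Theta(n\log n)$ bits we assign an explicit
point set, so that the union of two sets has discrepancy at least the Hamming
distance of their vectors divided by $6n$. This inequality comes from one
double count, based on the fact that a non-increasing sequence of integers that
falls by $\Delta$ in total has at most $\Delta$ strict decreases.
\end{abstract}

\section{Introduction}
An orthogonal range counting query asks how many points of a set $P$ lie in a
given axis-parallel rectangle. If the answers may be slightly wrong, then most
of $P$ can be forgotten, and one wants to know how much has to be kept.
Write $[n]=\{0,\dots,n-1\}$, let $P$ consist of $n\ge2$ points of the grid
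$[n]^2$, and let $\eps>0$. A \emph{data structure} encodes $P$ as a bit string.
From this string and the parameters $n$ and $\eps$, it must estimate $|P\cap R|$
with additive error at most $\eps n$ for every $R$ in the family $\Rcal_2$ of
axis-parallel rectangles. Its space is the worst-case length of the string, and
query time is unrestricted. We assume $\eps<\frac12$, since otherwise $n/2$ is
always a valid answer. Logarithms are binary unless a base is shown.

\subsection{Background and related results}

\paragraph{Combinatorial discrepancy.}
For a finite multiset $S$ of points and a coloring $\chi:S\to\{-1,+1\}$, let
$\chi(R)$ be the sum of the colors of the points in $R$, and put
\[
\disc(S,\Rcal_2)=\min_\chi\max_{R\in\Rcal_2}|\chi(R)|.
\]
Unions of point sets are taken as multisets, so the two copies of a common point
may receive different colors. Beck~\cite{Beck} showed that the discrepancy of $n$
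points can be $\Omega(\log n)$. The worst case is now known to be
$\Theta(\log^{3/2}n)$, by an upper bound of Nikolov~\cite{Nikolov} and a recent
lower bound of Wei~\cite{Wei}; see~\cite{Lei,Wengiel} for higher dimensions.
Wei's bound holds for random points with probability $1-e^{-An}$, for any fixed
$A$. A union bound based on that statement handles only $2^{O(n)}$ point sets,
while the space lower bound needs $2^{\Omega(n\log n)}$.

\paragraph{Lebesgue discrepancy.}
Schmidt~\cite{Schmidt} proved that for any $n$ points in the unit square, the
number of points in some rectangle differs from $n$ times its area by
$\Omega(\log n)$. There are two classical approaches. Hal\'asz~\cite{Halasz}
combines Roth's orthogonal functions~\cite{Roth} into a Riesz product. Schmidt's
own argument, developed by Liardet and by Tijdeman and Wagner~\cite{TW} (see
also~\cite{Larcher}), compares extreme values of the discrepancy function over
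nested intervals. Our proof follows the second approach.

\paragraph{Approximate range counting data structures.}
Wei and Yi~\cite{WY} determined the space complexity of the problem above. Their
data structure is a rounded version of Chazelle's range tree~\cite{Chazelle}.
Their lower bound, the only earlier proof that we know of, follows Hal\'asz. It
expresses the linear terms of a Riesz product through the ``corner volumes'' of
binary nets and estimates all terms of higher order. It then controls differences
of corner volumes by prescribing the nets on $64\times64$ subgrids.

\subsection{Our results}
We give a simpler proof of the lower bound of Wei and Yi
(Theorem~\ref{thm:lower}) and of their theorem on union discrepancy
(Theorem~\ref{thm:sets}). For $n$ a power of $6$, we define an $n$-point set
$P_z$ for every bit vector $z$ of length $\frac n6\log_6n$, and prove
\begin{equation}\label{eq:main}
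\disc(P_z\cup P_{z'},\Rcal_2)\ \ge\ \frac{H(z,z')}{6n},
\end{equation}
where $H$ is the Hamming distance. Each bit of $z$ decides whether a certain
rectangle is empty or holds a single point near its center. Thus every bit on
which $z$ and $z'$ differ leaves an isolated point in the union, and a double
count shows that each such point contributes $\frac1{6n}$ to the discrepancy.
The proof uses no orthogonal functions and has no error terms. Its only outside
ingredient is the standard bound on the volume of a Hamming ball.

Several ideas come from earlier work. The plan of indexing nets by bit vectors,
passing to a code, and scaling up the points is that of~\cite{WY}. Building a net
from one permutation per box is known; see Bilyk and Feldheim~\cite{BF}. That a
point between two intervals shifts the maximum over one of them against the
maximum over the other is the mechanism of~\cite{Schmidt,TW}. Its closest recent
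use is the ``vertical comparison'' in Wei's proof~\cite{Wei}, which works on the
same system of boxes and credits the opposing scales to
Talagrand~\cite{Talagrand}. There it is combined with anti-concentration,
bounded differences and a union bound over colorings. Our contribution is the
deterministic counting form of this mechanism (Lemma~\ref{lem:marked}), and a
choice of nets for which it gives~\eqref{eq:main} at once.

\section{Upper Bound}
We recall the data structure of~\cite{WY} to show that the lower bound is tight.
This section contains nothing new and is not used later.

If $\eps n<1$ we list the points, so assume $\eps n\ge1$. By inclusion-exclusion
and rescaling $\eps$, it is enough to count the points in $[0,x]\times[0,y]$ with
error $O(\eps n)$. Sort $P$ by each coordinate, breaking ties arbitrarily. The
query asks how many of the $i$ lowest points are among the $a$ leftmost points,
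where $i$ depends on $y$ and $a$ on $x$. Storing every $\lceil\eps n\rceil$-th
coordinate in both orders takes $O(\frac1\eps\log n)$ bits and gives $i$ and $a$
to within $O(\eps n)$. So we may assume that $i$ and $a$ are known.

\paragraph{The data structure.}
Let $d=\lceil\log\frac1\eps\rceil$ and $B=\lceil\eps n/d\rceil$, and halve the
left-to-right order recursively to depth $d$. For an internal node $v$, let
$\ell_v(i)$ count those of its $i$ lowest points that go to its left child. We
store the increments of the sequence $\lfloor\ell_v(jB)/B\rfloor$, for
$0\le j\le|v|/B$. Each is $0$ or $1$, so all nodes together take at most
$dn/B\le d^2/\eps$ bits. These bits give every $\ell_v(i)$ to within
$2(B-1)\le2\eps n/d$.

Let $f_v(i)$ count those of the $i$ lowest points of $v$ that are among the $a$
leftmost points of $P$, and let $u,u'$ be the left and right children of $v$.
If $u'$ has none of the $a$ leftmost points, then $f_v(i)=f_u(\ell_v(i))$.
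Otherwise $f_v(i)=\ell_v(i)+f_{u'}(i-\ell_v(i))$. We follow this recurrence from
the root with the estimates of $\ell_v$, truncating arguments to their valid
range, and return $0$ at a leaf. Every $f_v$ is $1$-Lipschitz, so each level adds
at most $4\eps n/d$ to the error. The leaf adds at most $\lceil\eps n\rceil$.

\begin{theorem}[\cite{WY}]
For $n$ points of $[n]^2$, orthogonal range counting with additive error $\eps n$
is possible in $O(\frac1\eps(\log^2\frac1\eps+\log n))$ bits.
\end{theorem}

\section{Lower Bound}
We state the lower bound for all $\eps$. The term $n\log n$ is the cost of
listing the points.

\begin{theorem}\label{thm:lower}
Let $0<\eps<\frac12$. Every data structure for orthogonal range counting on
$n$-point subsets of $[n]^2$ with additive error $\eps n$ needs
\[
\Omega\Bigl(\min\Bigl\{n\log n,\ \tfrac1\eps\bigl(\log^2\tfrac1\eps+\log n\bigr)\Bigr\}\Bigr)
\]
bits. In particular, it needs $\Omega(\frac1\eps(\log^2\frac1\eps+\log n))$ bits
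when $\eps=\Omega(\frac{\log n}n)$.
\end{theorem}

The substance of the proof is the following statement about unions.

\begin{theorem}\label{thm:sets}
There is a constant $c>0$ such that for every $n\ge6$ there is a family $\Pcal^*$
of $2^{\Omega(n\log n)}$ subsets of $[n]^2$, each of size $n$, with
$\disc(P_1\cup P_2,\Rcal_2)\ge c\log n$ for all distinct $P_1,P_2\in\Pcal^*$.
\end{theorem}

We begin with the reduction, which is that of~\cite{WY} with the constants
tracked and the points kept distinct.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Call two sets \emph{separated} if their counts in some rectangle differ by more
than $2\eps n$. Separated sets need different encodings, so $K$ pairwise
separated sets force $\Omega(\log K)$ bits. We give one family for each term.

Let $w=\lfloor2\eps n\rfloor+1\le n$. Form $\lfloor n/w\rfloor$ groups of $w$
consecutive columns, fill one arbitrary row of each group with $w$ points, and
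put one point in row $0$ of each remaining column. The resulting
$n^{\lfloor n/w\rfloor}$ sets are pairwise separated, which forces
$\Omega(\min\{n,\frac1\eps\}\log n)$ bits.

It remains to prove the bound $\Omega(\min\{n\log n,\frac1\eps\log^2\frac1\eps\})$.
By the first bound, we may assume that $n$ and $\frac1\eps$ exceed a large
constant. Let $N\le n$ be the largest integer with $N/\log N<c/(4\eps)$. Then
$N\ge6$ and $N=\Theta(\min\{n,\frac1\eps\log\frac1\eps\})$. Take the family of
Theorem~\ref{thm:sets} on $[N]^2$. Coloring $P_1$ by $+1$ and $P_2$ by $-1$
shows that the counts of any two members differ by at least $c\log N$ in some
rectangle. With $s=\lfloor n/N\rfloor$, replace each point $(x,y)$ by the points
$(sx+i,sy+i)$ for $i\in[s]$, and add the points $(i,i)$ for $sN\le i<n$. We obtain
$n$-point subsets of $[n]^2$ whose counts in the scaled rectangle differ by at
least
\[
sc\log N\ \ge\ \frac{cn\log N}{2N}\ >\ 2\eps n .
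\]
They force $\Omega(N\log N)$ bits, as required.
\end{proof}

We now prove Theorem~\ref{thm:sets}. Until the last step, $n=6^m$ with $m\ge1$.

\subsection{Definitions}
Write the coordinates of a grid point in base $6$, numbering their digits in
opposite directions:
\[
x=\sum_{k=1}^m x_k6^{m-k},\qquad y=\sum_{k=1}^m y_k6^{k-1}.
\]

\begin{definition}
For $1\le k\le m$, a \emph{$k$-box} is the set of grid points with prescribed
digits $x_1,\dots,x_{k-1}$ and $y_{k+1},\dots,y_m$. For $i,j\in[6]$, its
\emph{cell} $(i,j)$ consists of its points with $x_k=i$ and $y_k=j$. Its
\emph{lower left quadrant} is the union of the nine cells with $i,j\le2$.
\end{definition}

A $k$-box is thus a rectangle cut into $6\times6$ cells. Each cell has width
$6^{m-k}$ and height $6^{k-1}$, and so contains $n/6$ grid points. For each $k$,
the $k$-boxes partition the grid into $n/6$ parts. The number of boxes over all
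$k$ is $L=mn/6$.

\begin{definition}
A multiset $S$ \emph{marks} a box if the lower left quadrant of the box contains
exactly one point of $S$, counted with multiplicity, and this point lies in the
cell $(1,1)$.
\end{definition}

\subsection{Combinatorial discrepancy and marked boxes}

\begin{lemma}\label{lem:marked}
If a multiset $S$ of points of $[n]^2$ marks $t$ boxes, then
$\disc(S,\Rcal_2)\ge t/(6n)$.
\end{lemma}

\begin{proof}
Fix a coloring $\chi$ and let $\Delta=\max_R|\chi(R)|$. For a grid point $(x,y)$
and an interval $I\subseteq[n]$, put
\[
D(x,y)=\chi([0,x]\times[0,y]),\qquad M(I,y)=\max_{x'\in I}D(x',y).
\]
Let $I_k(x)$ be the interval of those numbers in $[n]$ whose $k$ leading digits
are $x_1,\dots,x_k$. These intervals are nested, so
\[
M(I_0(x),y)\ \ge\ M(I_1(x),y)\ \ge\ \cdots\ \ge\ M(I_m(x),y).
\]
Say that $(x,y)$ \emph{drops at level $k$} if $M(I_{k-1}(x),y)>M(I_k(x),y)$.
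All terms of the chain are integers. The first and last are values of
$D(\cdot,y)$, so their difference is $\pm\chi(R)$ for a rectangle $R$, and is at
most $\Delta$. Hence each grid point drops at no more than $\Delta$ levels, and
there are at most $\Delta n^2$ drops in all.

We claim that every marked $k$-box contains at least $n/6$ grid points that drop
at level $k$. Since the $k$-boxes are disjoint, this gives $tn/6\le\Delta n^2$,
which is the lemma.

Let the box be $X\times Y$, with cells $X_i\times Y_j$, and let
$p\in X_1\times Y_1$ be the point that marks it. Take any $y\in Y_0$, and let
$y'=y+2|Y_0|$ be the corresponding row of $Y_2$. Then
\[
D(x,y')-D(x,y)=\chi([0,x]\times(y,y']).
\]
As $x$ moves through $X_0\cup X_1\cup X_2$, the only point of $S$ that enters this
rectangle is $p$. So the difference equals a constant $a$ on $X_0$, and equals
$a+\chi(p)$ on $X_2$. Taking maxima,
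\[
M(X_0,y')=M(X_0,y)+a,\qquad M(X_2,y')=M(X_2,y)+a+\chi(p).
\]
As $\chi(p)\ne0$, we cannot have $M(X_0,r)=M(X_2,r)$ for both $r=y$ and $r=y'$.
Both of these maxima are at most $M(X,r)$. Therefore $M(X_i,r)<M(X,r)$ for some
$i\in\{0,2\}$ and $r\in\{y,y'\}$. Every $x\in X_i$ has $I_{k-1}(x)=X$ and
$I_k(x)=X_i$, so all points of $X_i\times\{r\}$ drop at level $k$. Different
choices of $y\in Y_0$ use disjoint pairs of rows, and we get $|X_0||Y_0|=n/6$
points, as claimed.
\end{proof}

\subsection{A point set for every bit vector}
We use two permutations of $[6]$, given by their lists of values and drawn in
Figure~\ref{fig:perm}:
\[
\sigma_0=(3,4,5,0,1,2),\qquad \sigma_1=(3,1,5,0,4,2).
\]
Among the pairs $(i,j)$ with $i,j\le2$, the graph of $\sigma_0$ contains none and
the graph of $\sigma_1$ contains only $(1,1)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.45]
\begin{scope}
\fill[black!15] (0,0) rectangle (3,3);
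\draw (0,0) grid (6,6);
\foreach \i/\j in {0/3,1/4,2/5,3/0,4/1,5/2} \fill (\i+.5,\j+.5) circle (.2);
\node at (3,-.9) {$\sigma_0$};
\end{scope}
\begin{scope}[xshift=10cm]
\fill[black!15] (0,0) rectangle (3,3);
\draw (0,0) grid (6,6);
\foreach \i/\j in {0/3,1/1,2/5,3/0,4/4,5/2} \fill (\i+.5,\j+.5) circle (.2);
\node at (3,-.9) {$\sigma_1$};
\end{scope}
\end{tikzpicture}
\caption{The occupied cells of a box with bit $0$ and with bit $1$. The lower
left quadrant is shaded.}\label{fig:perm}
\end{figure}

Let $z\in\{0,1\}^L$ assign a bit $z(G)$ to every box $G$, and let $G_k(x,y)$ be
the $k$-box containing $(x,y)$. Define $P_z$ as the set of grid points $(x,y)$
that satisfy the $m$ equations
\begin{equation}\label{eq:net}
y_k=\sigma_{z(G_k(x,y))}(x_k),\qquad k=1,\dots,m.
\end{equation}

\begin{lemma}\label{lem:net}
The cell $(i,j)$ of a box $G$ contains exactly one point of $P_z$ if
$j=\sigma_{z(G)}(i)$, and none otherwise. In particular, $|P_z|=n$.
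\end{lemma}

\begin{proof}
Let $G$ be a $k$-box. The cell prescribes $x_1,\dots,x_k$ and $y_k,\dots,y_m$, and
the $k$-th equation holds on it exactly when $j=\sigma_{z(G)}(i)$. Suppose that it
does. Recall that $G_l(x,y)$ depends only on $x_1,\dots,x_{l-1}$ and
$y_{l+1},\dots,y_m$. For $l=k-1,\dots,1$ in turn, the $l$-th equation therefore
determines $y_l$. For $l=k+1,\dots,m$ in turn, it determines $x_l$, since
$\sigma_0$ and $\sigma_1$ are bijections. So there is exactly one solution in the
cell. Finally, each of the $n/6$ boxes with $k=1$ contains six points of $P_z$.
\end{proof}

\subsection{Combinatorial discrepancy and Hamming distance}
By Lemma~\ref{lem:net}, the lower left quadrant of $G$ has no point of $P_z$ if
$z(G)=0$. If $z(G)=1$ it has exactly one, which lies in the cell $(1,1)$. Hence
$P_z\cup P_{z'}$ marks every box $G$ with $z(G)\ne z'(G)$, and
Lemma~\ref{lem:marked} gives~\eqref{eq:main}. The same argument applies if common
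points of $P_z$ and $P_{z'}$ are counted only once.

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
We use the Gilbert--Varshamov argument. Let $C\subseteq\{0,1\}^L$ be a maximal set
with pairwise Hamming distances at least $L/4$. The balls of radius $L/4$ around
its members cover $\{0,1\}^L$. By Hoeffding's inequality~\cite{Hoeffding}, each
ball has at most $e^{-L/8}2^L$ elements, so $|C|\ge e^{L/8}$. Let
$\Pcal^*=\{P_z: z\in C\}$. Different vectors give different sets, so
$|\Pcal^*|\ge e^{mn/48}$. For distinct $z,z'\in C$, inequality~\eqref{eq:main}
gives
\[
\disc(P_z\cup P_{z'},\Rcal_2)\ \ge\ \frac{L/4}{6n}\ =\ \frac m{144}.
\]
For general $n\ge6$, use this family with $m=\lfloor\log_6n\rfloor$, and add the
points $(i,i)$ for $6^m\le i<n$ to every set. Rectangles inside $[6^m]^2$ contain
none of the new points, so the discrepancy bound still holds. Since $6^m>n/6$ and
$m=\Omega(\log n)$, the theorem follows.
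\end{proof}

\end{document}
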